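\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\tf}{t_{\mathbf f}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\Gg}{\Gamma_{\mathrm{gain}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title[Cercignani--Lampis boundary without stochastic cycles]{Weighted $C^1$ estimates for the Boltzmann equation with Cercignani--Lampis boundary, without stochastic cycles}
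\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Chen's weighted $C^1$ estimates for the dynamical and the steady Boltzmann equation in a strictly convex domain with the Cercignani--Lampis boundary condition. After conjugation by a Maxwellian hotter than the wall, the scattering kernel is bounded by a Gaussian in both velocities. A single reflection then closes the dynamical estimate. The argument also removes the restriction on the oscillation of the wall temperature and the exponential loss in velocity from that estimate.
\end{abstract}

\maketitle

\section{Introduction}

The density $F(t,x,v)\ge0$ of a rarefied gas in a bounded domain $\Omega\subset\R^3$ obeys the Boltzmann equation
\begin{equation}\label{BE}
\p_tF+v\cdot\nabla_xF=\iint_{\R^3\times\mathbb S^2}B(v-u,\omega)\,[F(u')F(v')-F(u)F(v)]\,\dd\omega\,\dd u .
\end{equation}
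Here $u'=u-[(u-v)\cdot\omega]\omega$ and $v'=v+[(u-v)\cdot\omega]\omega$. The kernel is of hard sphere type:
\[
B=|v-u|\,q_0\Big(\frac{v-u}{|v-u|}\cdot\omega\Big),\qquad 0\le q_0(s)\le C|s|,\qquad \int_{-1}^1q_0>0 .
\]

Let $n(x)$ be the outward unit normal. The sets $\gamma_+,\gamma_-,\gamma_0$ consist of the $(x,v)\in\p\Omega\times\R^3$ for which $n(x)\cdot v$ is positive, negative and zero, respectively. The Cercignani--Lampis (C-L) condition \cite{CL} reads
\begin{equation}\label{BC}
F(t,x,v)\,|n\cdot v|=\int_{n\cdot u>0}R(u\to v;x)\,F(t,x,u)\,(n\cdot u)\,\dd u\quad\text{on }\gamma_-,
\end{equation}
where, with $v_\perp=n\cdot v$, $v_\parallel=v-v_\perp n$ and $I_0(y)=\pi^{-1}\int_0^\pi e^{y\cos\phi}\dd\phi$,
\begin{multline}\label{R}
R(u\to v;x)=\frac{|v_\perp|}{2\pi r_\perp r_\parallel(2-r_\parallel)T_w^2}\;
I_0\Big(\frac{\sqrt{1-r_\perp}\,v_\perp u_\perp}{r_\perp T_w}\Big)\\
\times\exp\Big(-\frac1{2T_w}\Big[\frac{v_\perp^2+(1-r_\perp)u_\perp^2}{r_\perp}
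+\frac{|v_\parallel-(1-r_\parallel)u_\parallel|^2}{r_\parallel(2-r_\parallel)}\Big]\Big).
\end{multline}
The accommodation coefficients satisfy $0<r_\perp\le1$ and $0<r_\parallel<2$. Diffuse reflection is the case $r_\perp=r_\parallel=1$. The wall temperature $T_w(x)$ is Lipschitz, with minimum $T_m>0$ and maximum $T_M$.

For diffuse reflection, bounded solutions were constructed in \cite{G,EGKM}. They may be discontinuous in non-convex domains \cite{K}. In convex domains, weighted $C^1$ estimates were proved in \cite{GKTT} for the dynamical problem and in \cite{CK} for the steady one; see also \cite{CK2,CHK,CHK2}. For the C-L condition, the $L^\infty$ theory is due to Chen \cite{Ch20}, and \cite{CKQ} includes a self-consistent field. The estimates reproved here are Theorems 1 and 2 of Chen \cite{Ch21}. We know of no other proof of them.

As in \cite{Ch21}, the domain $\Omega=\{\xi<0\}$ is bounded and convex, with $\xi\in C^2(\R^3)$, $\nabla\xi\ne0$ on $\p\Omega$, and
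\begin{equation}\label{convex}
\zeta\cdot\nabla^2\xi(x)\zeta\ge c|\zeta|^2\qquad(x\in\bar\Omega,\ \zeta\in\R^3).
\end{equation}
The kinetic distance of \cite{GKTT} is
\[
\alpha=\chi(\tilde\alpha),\qquad
\tilde\alpha(x,v)=\sqrt{|v\cdot\nabla\xi(x)|^2-2\xi(x)\,v\cdot\nabla^2\xi(x)v}.
\]
The cutoff $\chi$ is non-decreasing, equals $s$ for small $s$, and is constant for large $s$. We write $w_\theta=e^{\theta|v|^2}$ and $\jv=\sqrt{1+|v|^2}$. The set on which $\alpha>0$ is
\[
\cO=\big(\bar\Omega\times(\R^3\setminus\{0\})\big)\setminus\gamma_0 .
\]

\subsection{Result for the dynamical equation}

Put $\mu=e^{-|v|^2/(2T_M)}$ and $F=\sqrt\mu f$.

\begin{theorem}\label{T1}
Let $0<\theta<\frac1{4T_M}$. Suppose that $F_0=\sqrt\mu f_0\ge0$ satisfies \eqref{BC} and that
\[
M:=\|w_\theta f_0\|_\infty<\infty,\qquad \|\alpha\nabla_{x,v}f_0\|_\infty<\infty .
\]
There is $t_\infty=t_\infty(M,\theta,r_\perp,r_\parallel,T_m,T_M,\Omega)>0$ such that \eqref{BE}--\eqref{BC} has a unique solution $F=\sqrt\mu f\ge0$ on $[0,t_\infty]$ with datum $F_0$ and $\sup_t\|w_{\theta-t}f(t)\|_\infty<\infty$. This supremum is at most $CM$. The function $f$ is locally Lipschitz on $[0,t_\infty]\times\cO$, and
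\begin{equation}\label{main1}
\sup_{0\le t\le t_\infty}\|\alpha\nabla_{x,v}f(t)\|_\infty\le C\,(1+\Lip T_w+M)\,\|\alpha\nabla_{x,v}f_0\|_\infty .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{Ch21}. There the left side of \eqref{main1} carries a factor $e^{-\lambda\jv t}$, and it is assumed that
\[
\frac{T_m}{T_M}>\max\Big(\frac{1-r_\parallel}{2-r_\parallel},\frac{\sqrt{1-r_\perp}-(1-r_\perp)}{r_\perp}\Big).
\]
We need neither. We also construct the solution, rather than take it from \cite{Ch20}.
\end{remark}

\begin{remark}\label{R2}
The hypotheses $F_0\ge0$ and $M<\infty$ are those of the existence theorem on which \cite{Ch21} rests. Two further hypotheses are left implicit in that paper, and its theorem fails without them. First, if $F_0$ violates \eqref{BC}, the solution jumps across the characteristics that leave $\gamma_-$ at time zero. Second, $T_w$ must be Lipschitz: under diffuse reflection, $T_w(x)$ can be read off from the ratio of $F$ at two incoming velocities.
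\end{remark}

\subsection{Result for the steady equation}

Fix $T_0>0$ and let $\mu_0=(2\pi T_0^2)^{-1}e^{-|v|^2/(2T_0)}$. Assume
\begin{equation}\label{small}
\sup_{\p\Omega}|T_w-T_0|<\delta_0,\qquad \max\{|1-r_\perp|,|1-r_\parallel|\}<\delta_0 .
\end{equation}
For small $\delta_0$, let $F_s=\mu_0+\sqrt{\mu_0}f_s$ be the bounded steady solution from \cite{Ch20}, which is recalled in Theorem \ref{T3}.

\begin{theorem}\label{T2}
There are $\delta_0,\vartheta,C>0$, independent of $T_w$, such that \eqref{small} implies
\begin{equation}\label{main2}
\|\alpha\nabla_xf_s\|_\infty\le C\big(\|w_\vartheta f_s\|_\infty+\|T_w-T_0\|_{W^{1,\infty}(\p\Omega)}\big).
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2]{Ch21} with the dependence on $T_w$ displayed. There the last term is absorbed into the constant, which then depends on $T_w$. By the last sentence of Remark \ref{R2}, some such dependence is unavoidable. The existence of $f_s$ in $L^\infty$ is an input both there and here. It is the only result of kinetic theory that we use without proof.
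\end{remark}

\subsection{Difficulty and proof strategy}

\textbf{Dynamical solution.} The C-L kernel remembers the incident velocity. The proof in \cite{Ch21} follows a backward trajectory through many reflections, in the manner of \cite{G}. It computes the resulting iterated integrals by induction, and uses a combinatorial analysis of the velocities to show that long cycles contribute little.

We replace all this by a pointwise bound (Lemma \ref{LR}). In the weighted variables, the boundary kernel is at most $C(n\cdot u)e^{-c|u|^2-c|v|^2}$. The constant $C$ is not small. However, the velocities $u$ whose backward flight meets the wall again within time $t$ have Gaussian measure $O(t)$. So we allow the solution to be larger by a fixed factor on trajectories that have met the wall, and then one reflection closes the estimate. A single bounce is also used, in the diffusive scaling, in \cite{GJZ}. Weights built from exit times appear in Bernou's $L^1$ theory of the C-L condition \cite{B}.

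For the collision term we replace $\alpha$ by an equivalent weight that is constant along characteristics. Such weights are used in \cite{CKL,CHK2}. As in \cite{CHK2}, we bound the gradient of the collision term by $\operatorname{dist}(x,\p\Omega)^{-1/2}$. The non-local to local estimate of \cite{GKTT} then becomes an elementary integral on an interval.

\textbf{Steady solution.} We use the mixing effect of transport and velocity averaging, as in \cite{CHK,CK,Ch21}. We split the flights into short and long ones. Short flights are absorbed by a Neumann series. For long flights we take the starting point and the duration as integration variables, so that $x$ enters only through a Lipschitz kernel. This needs no boundary charts and no integration by parts. It also proves that the gradient exists, which an a priori estimate alone does not.

\subsection{Outline}
Section \ref{S2} contains the estimates on the two kernels and on the weight. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorem \ref{T2} in Section \ref{S4}.

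\section{Preliminary}\label{S2}

\subsection{Basic setting}

In this section $\mu$ is any positive multiple of $e^{-2\beta|v|^2}$. Later we take $\beta=1/(4T_M)$ or $\beta=1/(4T_0)$. Put
\[
L=1+\Lip T_w,\qquad p(v)=|v|+|v|^{-1}.
\]
The constants $c,C$, and those implied by $\lesssim$ and $\sim$, may depend on $\xi,\chi,q_0,r_\perp,r_\parallel$, on the bounds for $T_w$, and on the exponents of the weights. They never depend on $L$ or on the solution.

In terms of $f=F/\sqrt\mu$, the right side of \eqref{BE} becomes $\Gamma(f,f)$, where $\Gamma(f,g)=\Gg(f,g)-\nu(f)g$ and
\begin{align*}
\Gg(f,g)&=\iint B\sqrt{\mu(u)}\,f(u')g(v')\,\dd\omega\,\dd u,\\
\nu(f)&=c_0\int|v-u|\sqrt{\mu(u)}\,f(u)\,\dd u,\qquad c_0=2\pi\int_{-1}^1q_0 .
\end{align*}
Solutions are understood along characteristics, and sup norms include the values on $\gamma_\pm$.

For a locally Lipschitz function, $|\nabla f|$ denotes the local Lipschitz constant. On $\p\Omega$ it refers to tangential variations. An almost everywhere bound on the gradient by a locally bounded, upper semicontinuous function holds everywhere in this sense. By convexity it holds up to the boundary, and it survives pointwise limits. In particular, $f_0$ in Theorem \ref{T1} is locally Lipschitz on $\cO$, so \eqref{BC} makes sense for $F_0$.

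For Theorem \ref{T2} only, we quote the following.

\begin{theorem}[{\cite[Corollary 2]{Ch20}}]\label{T3}
Given $T_0>0$, there is $\vartheta>0$ with the following property. If \eqref{small} holds with $\delta_0$ small enough, then \eqref{BE}--\eqref{BC} has a time-independent solution $F_s=\mu_0+\sqrt{\mu_0}f_s\ge0$ with $\iint f_s\sqrt{\mu_0}\,\dd x\,\dd v=0$ and $\|w_\vartheta f_s\|_\infty\lesssim\delta_0$. It is unique among the solutions of the same mass for which this norm is small.
\end{theorem}

\subsection{Properties of the C-L kernel}

Put $\rho_1=1-r_\parallel$ and $\rho_2=\sqrt{1-r_\perp}$, so that $\rho:=\max\{|\rho_1|,\rho_2\}<1$. For a unit vector $n$ and an angle $\phi$, define
\[
\mathsf q(v,u)=\frac{|v_\parallel-\rho_1u_\parallel|^2}{1-\rho_1^2}+\frac{|v_\perp-\rho_2e^{i\phi}u_\perp|^2}{1-\rho_2^2}.
\]
Inserting the definition of $I_0$ into \eqref{R} turns \eqref{BC} into $f|_{\gamma_-}=\cR f$, where
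\begin{gather*}
\cR f(x,v)=\int_{\R^3}\mathbf r(T_w(x),n(x),v,u)\,(n(x)\cdot u)_+\,f(x,u)\,\dd u,\\
\mathbf r(T,n,v,u)=\frac{e^{\beta(|v|^2-|u|^2)}}{2\pi^2(1-\rho_1^2)(1-\rho_2^2)T^2}\int_0^\pi e^{-\mathsf q(v,u)/(2T)}\,\dd\phi .
\end{gather*}
This defines $\cR f(x,v)$ for all $v\in\R^3$. We abbreviate $\int_+=\int_{n(x)\cdot u>0}$.

\begin{lemma}\label{LR}
Let $\beta+\theta<1/(2T_M)$, $0\le\vartheta\le\theta$ and $T_m\le T\le T_M$. Then $\mathbf r$ and its first and second derivatives in $(T,n,v,u)$ are bounded by
\begin{equation}\label{rbound}
C\,e^{-c|v|^2-c|u|^2}\,w_\vartheta(u)/w_\vartheta(v),
\end{equation}
uniformly in $\vartheta$. Consequently
\begin{equation}\label{R0}
w_\vartheta\,(|\cR f|+|\nabla_v\cR f|)\lesssim e^{-c|v|^2}\int_+e^{-c|u|^2}w_\vartheta(u)|f|\,\dd u .
\end{equation}
Suppose moreover that $f$ is bounded and locally Lipschitz in $(t,x)$ on $\gamma_+$, and that $(n\cdot u)|\nabla_{t,x}f|$ is bounded by a polynomial in $|u|$. Then
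\begin{equation}\label{R1}
|\nabla_{t,x}\cR f|\lesssim e^{-c|v|^2}\int_+e^{-c|u|^2}\big(L|f|+(n\cdot u)|\nabla_{t,x}f|\big)\,\dd u .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the squares gives
\begin{equation}\label{recip}
\begin{aligned}
\mathsf q(v,u)-\mathsf q(u,v)&=|v|^2-|u|^2,\\
\mathsf q(v,u)+\mathsf q(u,v)&\ge\tfrac{1-\rho}{1+\rho}\,(|v|^2+|u|^2).
\end{aligned}
\end{equation}
The number $\sigma=2T(\beta+\vartheta)$ lies in a compact subset of $(0,1)$. Hence
\[
\mathsf q(v,u)-\sigma(|v|^2-|u|^2)=(1-\sigma)\,\mathsf q(v,u)+\sigma\,\mathsf q(u,v)\gtrsim|v|^2+|u|^2 .
\]
The left side, divided by $-2T$, is the exponent in $\mathbf r\,w_\vartheta(v)/w_\vartheta(u)$. This proves \eqref{rbound} for $\mathbf r$. Derivatives only add polynomial factors, and \eqref{R0} follows.

For fixed $u$, the function $(n(x)\cdot u)_+f(t,x,u)$ is continuous and vanishes where $n(x)\cdot u\le0$. Elsewhere its gradient is at most $C|u||f|+(n\cdot u)|\nabla_{t,x}f|$. It is therefore Lipschitz in $(t,x)$, with a constant polynomial in $|u|$. Dominated convergence gives \eqref{R1}.
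\end{proof}

\subsection{Properties of the kinetic weight and of the collision kernel}

For $(x,v)\in\cO$, write $\{s:x-sv\in\bar\Omega\}=[-\tf,\tb]$ and $\xb=x-\tb v$. Set
\[
\tau=\tb+\tf,\qquad a(x,v)=\min\{1,|v|^2\tau\}.
\]
Both $\tau$ and $a$ are constant along characteristics.

\begin{lemma}\label{LA}
On $\cO$ we have $\alpha\sim a$, and on $\gamma_+$ we have $n\cdot v\lesssim\jv a$. Moreover,
\begin{gather}
a^{-1}\lesssim|\xi(x)|^{-1/2}(1+|v|^{-1}),\label{A1}\\
a(x,v)\int_I|\xi(x-sv)|^{-1/2}\,\dd s\lesssim|I|^{1/2}\quad\text{for intervals }I\subset[0,\tb],\label{A2}\\
\int_+\mathbf 1_{\{\tb(x,u)\le t\}}\,e^{-c|u|^2}p(u)\,\dd u\lesssim t\quad\text{for }x\in\p\Omega,\label{A3}\\
|\nabla_x\tb|\lesssim a^{-1},\qquad |\nabla_x\xb|\lesssim\jv a^{-1},\qquad \nabla_v(\tb,\xb)=-\tb\nabla_x(\tb,\xb).\label{A4}
\end{gather}
\end{lemma}

\begin{proof}
The function $\varphi(s)=\xi(\xb+sv)$ vanishes at $0$ and at $\tau$, and $\varphi''\sim|v|^2$ on $[0,\tau]$ by \eqref{convex}. Comparison with parabolas gives
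\begin{equation}\label{parab}
-\varphi(s)\sim|v|^2s(\tau-s),\qquad |\varphi'(0)|\sim|\varphi'(\tau)|\sim|v|^2\tau,\qquad|\varphi'|\lesssim|v|^2\tau .
\end{equation}
Along the chord, $\tilde\alpha^2=\varphi'^2-2\varphi\varphi''$, which is $\lesssim|v|^4\tau^2$. Within a small multiple of $\tau$ from either endpoint, the first term is $\gtrsim|v|^4\tau^2$. On the rest of the chord the second term is. Thus $\tilde\alpha\sim|v|^2\tau$ and $\alpha\sim a$. Also $|n\cdot v|\sim|v|^2\tau$ at both endpoints, which gives the claim on $\gamma_+$.

Since $|\xi|\lesssim\min\{1,|v|^2\tau^2\}$, we have \eqref{A1}. Since $a\le|v|\sqrt\tau$, \eqref{parab} gives
\[
a\,|\varphi(s)|^{-1/2}\lesssim\Big(\frac{\tau}{s(\tau-s)}\Big)^{1/2}\le s^{-1/2}+(\tau-s)^{-1/2},
\]
and \eqref{A2} follows.

On $\gamma_+$, the condition $\tb\le t$ forces $0<n\cdot u/|u|\lesssim t|u|$. These directions have area $\lesssim t|u|$, so polar coordinates give \eqref{A3}. Finally, differentiating $\xi(x-\tb v)=0$ gives $\nabla_x\tb=n(\xb)/(n(\xb)\cdot v)$ and $\nabla_v\tb=-\tb\nabla_x\tb$. As $a\lesssim|n(\xb)\cdot v|$, this proves \eqref{A4}.
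\end{proof}

We turn to the collisions. Put $\eta=v'-v$ and $\zeta=u'-v$, so that $\eta\perp\zeta$ and $u=v+\eta+\zeta$. If $\eta=\sigma\omega$, then $\dd u=\dd\sigma\,\dd\zeta$ for fixed $\omega$, and $\sigma^2\dd\sigma\,\dd\omega$ covers $\dd\eta$ twice. This gives Carleman's classical representation
\begin{equation}\label{Carl}
\iint B\,(\cdots)\,\dd\omega\,\dd u=\int_{\R^3}\int_{\eta^\perp}b\Big(\frac{|\zeta|}{|\eta|}\Big)(\cdots)\,\frac{\dd\zeta\,\dd\eta}{|\eta|},
\end{equation}
with $b$ bounded. For $q_0(s)=|s|$ one has $b=2$. The measure $\dd\zeta\,\dd\eta/|\eta|=\delta(\eta\cdot\zeta)\,\dd\zeta\,\dd\eta$ is symmetric in $\eta$ and $\zeta$.

Let $\mathbf k_\varrho(v,u)=e^{-\varrho|v-u|^2}/|v-u|$. The inequality $|v-u|^{-1}|u|^{-1}\le|v-u|^{-2}+|u|^{-2}$ shows that, for $0<\e\le1$,
\begin{equation}\label{kint}
\int_{\R^3}\mathbf k_\varrho\,(1+|u|^{-1})\,\dd u\lesssim1,\qquad
\int_{|v-u|\le2\e}\mathbf k_\varrho\,(1+|u|^{-1})\,\dd u\lesssim\e .
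\end{equation}

\begin{lemma}\label{LG}
Let $\vartheta>0$ and $\|w_\vartheta f\|_\infty\le M$. Then
\begin{gather}
|\Gg(f,g)|+|\Gg(g,f)|\lesssim M\jv\min\big\{w_\vartheta^{-1}\|w_\vartheta g\|_\infty,\ \|g/p\|_\infty\big\},\label{G0}\\
|\nu(g)|+|\nabla_v\nu(g)|\lesssim\jv\|g/p\|_\infty,\qquad |\Gg(f,f)|\lesssim M\|f/p\|_\infty,\label{G1}
\end{gather}
and, for $x\in\Omega$,
\begin{gather}
|\nabla_x\Gg(f,f)|+M\jv^{-1}|\nabla_x\nu(f)|\lesssim M|\xi(x)|^{-1/2}\|a\nabla_xf\|_\infty,\label{G2}\\
|\nabla_v\Gg(f,f)|\lesssim M|\xi(x)|^{-1/2}\|a\nabla_vf\|_\infty+M\|f/p\|_\infty .\label{G3}
\end{gather}
The constants are uniform for $\vartheta$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
The bounds on $\nu$ follow from its definition and \eqref{A1}. By \eqref{Carl}, both gain terms in \eqref{G0} are bounded by a multiple of the symmetric expression
\[
\Gamma_*(f,g)=\int_{\R^3}\int_{\eta^\perp}\mu^{1/4}(v+\eta+\zeta)\,|f(v+\zeta)\,g(v+\eta)|\,\frac{\dd\zeta\,\dd\eta}{|\eta|}.
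\]
Conservation of energy gives $|v|^2\le|u'|^2+|v'|^2$. Together with $\Gamma_*(1,1)\lesssim\jv$, this proves the first bound in \eqref{G0}.

Next, $\mu^{1/4}(y+\eta)\,w_\vartheta^{-1}(y)\lesssim e^{-c|y|^2-\varrho|\eta|^2}$ for some $\varrho>0$. Take $y=v+\zeta$ and integrate in $\zeta$:
\begin{equation}\label{Gstar}
\Gamma_*(f,g)\lesssim M\int\mathbf k_\varrho(v,u)\,|g(u)|\,\dd u .
\end{equation}
By \eqref{kint}, $\int\mathbf k_\varrho\,p\,\dd u\lesssim\jv$, which gives the second bound in \eqref{G0}. Since $\jv\le\langle u'\rangle+\langle v'\rangle$, the same bound with $\vartheta/2$ in place of $\vartheta$ gives
\[
\jv\,\Gamma_*(f,f)\le2\,\Gamma_*(\langle\cdot\rangle f,f)\lesssim M\jv\|f/p\|_\infty .
\]
This completes \eqref{G1}.

Finally, vary $x$ or $v$ along a segment in \eqref{Carl}, with $\eta$ and $\zeta$ fixed. Using Fubini's theorem and $|\nabla\sqrt\mu|\lesssim\mu^{1/4}$, we get
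\[
|\nabla_x\Gg(f,f)|\lesssim\Gamma_*(f,|\nabla_xf|),\qquad
|\nabla_v\Gg(f,f)|\lesssim\Gamma_*(f,|\nabla_vf|)+\Gamma_*(f,f).
\]
By \eqref{Gstar}, \eqref{A1} and \eqref{kint}, $\Gamma_*(f,1/a)\lesssim M|\xi|^{-1/2}$. This proves \eqref{G2} and \eqref{G3}.
\end{proof}

The last lemma is needed only for the steady problem. It is classical for $q_0(s)=|s|$ (see \cite{Gl}), and we include a proof that covers every $q_0$. Let
\[
Kf=\Gg(\sqrt\mu,f)+\Gg(f,\sqrt\mu)-\nu(f)\sqrt\mu .
\]

\begin{lemma}\label{LK}
We have $Kf=\int\mathbf k(v,u)f(u)\,\dd u$. For $0\le\vartheta<\beta$ there is $\varrho>0$ such that
\[
\frac{w_\vartheta(v)}{w_\vartheta(u)}\Big(|\mathbf k(v,u)|+\frac{|v-u|}{\jv}|\nabla_{v,u}\mathbf k(v,u)|\Big)\lesssim\mathbf k_\varrho(v,u).
\]
\end{lemma}

\begin{proof}
The loss part $-c_0|v-u|\sqrt{\mu(v)\mu(u)}$ clearly satisfies the bound. By \eqref{Carl} and symmetry, the gain part at $(v,v+\eta)$ equals
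\[
|\eta|\int_{\R^2}\big(b(|z|)+b(1/|z|)\big)\,G(v+|\eta|Oz,\eta)\,\dd z,\qquad G(y,\eta)=\sqrt{\mu(y)\mu(y+\eta)} .
\]
Here $O:\R^2\to\eta^\perp$ is an isometry, chosen locally as a smooth function of $\eta/|\eta|$. In this formula $b$ is never differentiated. We return to $\zeta=|\eta|Oz$ and $y=v+\zeta$. The gain part is then $\lesssim|\eta|^{-1}\int_{\eta^\perp}G\,\dd\zeta$, and its gradient in $(v,\eta)$ is
\[
\lesssim|\eta|^{-2}\int_{\eta^\perp}(1+|\eta|+|\zeta|)(G+|\nabla G|)\,\dd\zeta .
\]
To conclude, use $|\zeta|\le|v|+|y|$, the bound $w_\vartheta(v)/w_\vartheta(v+\eta)\le w_\vartheta(y)$, and $w_\vartheta(y)(G+|\nabla G|)\lesssim e^{-c|y|^2-c|\eta|^2}$.
\end{proof}

\section{Weighted $C^1$ estimate for the dynamical solution}\label{S3}

Here $\beta=1/(4T_M)$, so Lemma \ref{LR} applies. Put $N=\|a\nabla_{x,v}f_0\|_\infty$. A constant $A\ge1$ is fixed below, and $t_\infty\le\min\{1/A,\theta/2\}$. On $[0,t_\infty]\times\cO$ we use the upper semicontinuous weight
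\[
W(t,x,v)=1+A\,\mathbf 1_{\{\tb(x,v)\le t\}}.
\]
With $\p=(\jv^{-1}\p_t,\nabla_x,\nabla_v)$, define
\[
\|f\|_\theta=\sup\frac{w_{\theta-t}|f|}{W},\qquad \|f\|_*=\sup\frac{|f|}{p\,W},\qquad [f]=\sup\frac{a|\p f|}{W}.
\]
We set $[f]=\infty$ if $f$ is not locally Lipschitz.

Let $\cX$ be the set of continuous $f\ge0$ on $[0,t_\infty]\times\cO$ with $f(0)=f_0$ and $\|f\|_\theta\le2M$. It is complete for $\|\cdot\|_*$. For $f\in\cX$, let $h=\Phi f$ solve
\[
\p_th+v\cdot\nabla_xh+\nu(f)h=S:=\Gg(f,f),\qquad h(0)=f_0,\qquad h|_{\gamma_-}=\cR f .
\]
Explicitly, with $t_1=\max\{0,t-\tb\}$ and $X(s)=x-(t-s)v$,
\begin{equation}\label{Duh}
h=E(t_1)\,h_{\rm in}+\int_{t_1}^tE(s)\,S(s,X(s),v)\,\dd s,
\end{equation}
where $E(s)=\exp\big(-\int_s^t\nu(f)(s',X(s'),v)\,\dd s'\big)\le1$ and
\[
h_{\rm in}=\begin{cases}f_0(x-tv,v),&t<\tb,\\ \cR f(t_1,\xb,v),&t\ge\tb.\end{cases}
\]
The two expressions agree at $t=\tb$, because $f_0=\cR f_0$ on $\gamma_-$. So $h$ is continuous by dominated convergence. Also $h\ge0$ and $h(0)=f_0$.

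\begin{proposition}\label{P}
There are $A$, independent of $f_0$, and $t_\infty$ as in Theorem \ref{T1}, such that $\Phi$ maps $\cX$ into itself and, for $f,g\in\cX$,
\begin{gather}
\|\Phi f-\Phi g\|_*\le\tfrac12\|f-g\|_*,\qquad \|\Phi f\|_*\le\|f_0/p\|_\infty+\tfrac12\|f\|_*,\label{P1}\\
[\Phi f]\le\tfrac12[f]+CN+C(L+M)\|f\|_* .\label{P2}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1: one reflection.} By \eqref{A3}, at every boundary point
\begin{equation}\label{key}
\int_+e^{-c|u|^2}p(u)\,W(t,x,u)\,\dd u\lesssim1+At\le2,
\end{equation}
with a constant independent of $A$.

Let $t\ge\tb$. Then $\tb\le1$, and \eqref{A4} gives $|\p t_1|\lesssim a^{-1}$ and $|\p\xb|\lesssim\jv a^{-1}$. Therefore $a|\p h_{\rm in}|\lesssim\jv|\nabla_{t,x,v}\cR f|(t_1,\xb,v)$. On $\gamma_+$, Lemma \ref{LA} gives
\[
(n\cdot u)|\nabla_{t,x}f|\lesssim\ju^2\,W\,[f].
\]
Now insert \eqref{key} into \eqref{R0} and \eqref{R1}, and use $w_{\theta-t}\le w_{\theta-t_1}$. We find $C_1\ge1$, independent of $A$, such that for $t\ge\tb$
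\begin{equation}\label{in}
\begin{gathered}
w_{\theta-t}|h_{\rm in}|\le C_1\|f\|_\theta,\qquad |h_{\rm in}|\le C_1\|f\|_*,\\
a|\p h_{\rm in}|\le C_1\big([f]+L\|f\|_*\big).
\end{gathered}
\end{equation}
Fix $A=4C_1$. Then $C_1/W\le\frac14$ wherever \eqref{in} is used. From now on constants may depend on $A$.

\textbf{Step 2: the Gaussian bound.} Let $H=h_{\rm in}+\int_{t_1}^tS(s,X(s),v)\,\dd s$, so that $h\le H$. By \eqref{G0}, $w_{\theta-s}S(s)\lesssim M^2\jv$. Moreover
\[
\int_0^t\jv e^{-(t-s)|v|^2}\dd s\le t+|v|\min\{t,|v|^{-2}\}\le2\sqrt t .
\]
With \eqref{in}, this gives $\|H\|_\theta\le M+CM^2\sqrt{t_\infty}\le2M$, once $M\sqrt{t_\infty}$ is small. Hence $h\in\cX$, and $H\lesssim Mw_{\theta/2}^{-1}$.

\textbf{Step 3: contraction.} The difference $d=\Phi f-\Phi g$ has zero initial datum and boundary datum $\cR(f-g)$. It satisfies
\[
(\p_t+v\cdot\nabla_x+\nu(f))\,d=\Gg(f,f-g)+\Gg(f-g,g)-\nu(f-g)\,\Phi g .
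\]
By Lemma \ref{LG} with $\vartheta=\theta/2$, the right side is bounded by $CMp\,\|f-g\|_*$. Duhamel's formula and \eqref{in} give
\[
\|d\|_*\le(\tfrac14+CMt_\infty)\|f-g\|_* .
\]
The same estimate applied to $\Phi f$ itself has the additional term $\|f_0/p\|_\infty$. This proves \eqref{P1}.

\textbf{Step 4: the derivative.} Assume $[f]<\infty$, and let $x\in\Omega$ and $t\ne\tb$. Write $\nu=\nu(f)$. We differentiate \eqref{Duh}, using $E\le1$ and $|\p X(s)|\lesssim1$:
\begin{equation}\label{dh}
\begin{aligned}
|\p h|\le|\p h_{\rm in}|&+C(1+|\p t_1|)\sup_{t_1\le s\le t}(S+H\nu)\\
&+C\int_{t_1}^t\big(|\nabla_{x,v}S|+H|\nabla_{x,v}\nu|\big)\,\dd s .
\end{aligned}
\end{equation}
Here $H=H(t,x,v)$, while $S$ and $\nu$ are evaluated at $(s,X(s),v)$. The middle term comes from the limits of integration. To justify the differentiation, first replace the lower limit $t_1$ of both integrals by $\min\{t,t_1+\delta\}$. The integrands are then locally Lipschitz in $(x,v)$, uniformly in $s$. The bounds below do not depend on $\delta$, so we may let $\delta\to0$.

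Lemma \ref{LG} and $H\lesssim Mw_{\theta/2}^{-1}$ give
\[
S+H\nu\lesssim M\|f\|_*,\qquad
|\nabla_{x,v}S|+H|\nabla_{x,v}\nu|\lesssim M|\xi|^{-1/2}[f]+M\|f\|_* .
\]
Multiply \eqref{dh} by $a$ and apply \eqref{A2}:
\[
a|\p h|\le a|\p h_{\rm in}|+CM\|f\|_*+CM\sqrt{t_\infty}\,[f].
\]
If $t<\tb$, then $a|\p h_{\rm in}|\lesssim N$, because $a$ is constant along the characteristic. If $t>\tb$, we use \eqref{in}. Since $h$ is continuous across the $C^1$ hypersurface $t=\tb$ and up to $\gamma_\pm$, it is locally Lipschitz, and
\[
[h]\le\big(\tfrac14+CM\sqrt{t_\infty}\big)[f]+CN+C(L+M)\|f\|_* .
\]
Taking $M\sqrt{t_\infty}$ small proves \eqref{P2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
We first show that
\begin{equation}\label{Poin}
\|f_0/p\|_\infty\lesssim N .
\end{equation}
Fix $x_0\in\Omega$. By convexity, $|\xi((1-\sigma)x+\sigma x_0)|\ge\sigma|\xi(x_0)|$ for $0\le\sigma\le1$. We integrate the bound $|\nabla_{x,v}f_0|\lesssim N|\xi|^{-1/2}(1+|v|^{-1})$, which follows from \eqref{A1}, along a path in three pieces. The path goes from $(x,v)$ to $(x_0,v)$, then radially to $(x_0,v/|v|)$, then along the unit sphere to $(x_0,e_1)$. With $m=f_0(x_0,e_1)$, this gives $|f_0-m|\lesssim Np$. On $\gamma_-$, the identity $f_0=\cR f_0$ and \eqref{R0} now imply
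\[
m\le Ce^{-c|v|^2}(m+N)+CNp(v).
\]
Choosing $|v|$ to be a large constant yields $m\lesssim N$, and \eqref{Poin} follows.

Let $f^0(t)=f_0$ and $f^{j+1}=\Phi f^j$. By \eqref{P1}, the sequence converges in $\cX$ to a fixed point $f$, which is a nonnegative solution. By \eqref{P1} and \eqref{Poin}, $\|f^j\|_*\le2\|f_0/p\|_\infty\lesssim N$. Then \eqref{P2} gives $[f^j]\lesssim(L+M)N$ for all $j$, and this bound passes to the limit. Since $W\le1+A$ and $a\sim\alpha$, we obtain \eqref{main1}.

Step 3 uses neither continuity nor derivatives. It shows that two solutions in the stated class agree on an interval whose length is controlled by their weighted bounds. Repeating this argument gives uniqueness on $[0,t_\infty]$.
\end{proof}

\section{Weighted $C^1$ estimate for the steady solution}\label{S4}

Now $\mu=\mu_0$ and $\beta=1/(4T_0)$. We may assume $\delta_0\le\frac12\min\{1,T_0\}$. Decreasing $\vartheta$ if necessary, we may also assume $\vartheta\le1/(16T_0)$. Then Lemma \ref{LK} applies, and so does Lemma \ref{LR} on the interval $[T_0/2,3T_0/2]$. All constants are uniform under \eqref{small}.

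The collision frequency $\nu_0=\nu(\sqrt{\mu_0})$ satisfies $\nu_0\sim\jv$ and $|\nabla\nu_0|\lesssim1$. The equation for $f_s$ is
\begin{equation}\label{steady}
v\cdot\nabla_xf_s+\nu_0f_s=Kf_s+\Gamma(f_s,f_s),\qquad f_s|_{\gamma_-}=\cR f_s+r_s,
\end{equation}
where $r_s=\cR\sqrt{\mu_0}-\sqrt{\mu_0}$.

Consider pairs $U=(g,S)$, with $g$ defined on $\p\Omega\times\R^3$ and $S$ on $\Omega\times\R^3$. In this section $\|\cdot\|=\|w_\vartheta\,\cdot\|_\infty$ and $\|U\|=\|g\|+\|S\|$. We also put
\begin{gather*}
[f]=\|a\nabla_xf\|_\infty,\qquad [g]_\p=\|\jv\nabla_xg\|_\infty,\qquad [S]_\Omega=\big\||\xi|^{1/2}\nabla_xS\big\|_\infty,\\
[U]=[g]_\p+[S]_\Omega .
\end{gather*}
Finiteness of these seminorms includes local Lipschitz continuity in $x$, which for $f$ is required up to $\gamma_\pm$. Identities involving $f_s$ hold almost everywhere in $\Omega\times\R^3$ and on $\gamma_+$.

If $T_w\equiv T_0$, then $r_s=0$. Indeed, by \eqref{recip}, the ratio $\cR\sqrt{\mu_0}/\sqrt{\mu_0}$ is then the integral of a Gaussian probability density on $\R^2\times\mathbb C$, with $(u_\perp,\phi)$ as polar coordinates on $\mathbb C$. The mean value theorem in $T$ and \eqref{rbound} therefore give
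\begin{equation}\label{rs}
\|r_s\|\lesssim\|T_w-T_0\|_\infty,\qquad [r_s]_\p\lesssim\|T_w-T_0\|_{W^{1,\infty}} .
\end{equation}

For a Lipschitz function $\psi:[0,\infty)\to[0,1]$, define
\[
\cT_\psi U(x,v)=\psi(\tb)e^{-\nu_0\tb}g(\xb,v)+\int_0^{\tb}\psi(s)e^{-\nu_0s}S(x-sv,v)\,\dd s .
\]
Write $\cT$ for the case $\psi\equiv1$, and let $\cP f=(\cR f,Kf)$. Differentiating as in \eqref{dh}, and using \eqref{A4}, we get
\begin{equation}\label{dT}
\begin{aligned}
a|\nabla_x\cT_\psi U|\lesssim{}&\psi(\tb)[g]_\p+(1+\Lip\psi)\|g\|+\|S\|_\infty\\
&+a\int_0^{\tb}\psi(s)e^{-\nu_0s}|\nabla_xS(x-sv,v)|\,\dd s .
\end{aligned}
\end{equation}
Summing \eqref{A2} over unit intervals shows that $a\int_0^{\tb}e^{-\nu_0s}|\xi(x-sv)|^{-1/2}\dd s\lesssim1$. Together with Lemmas \ref{LR}, \ref{LA}, \ref{LK} and \eqref{kint}, this gives
\begin{equation}\label{TP}
\begin{aligned}
\|\cT U\|&\lesssim\|U\|,&\qquad[\cT U]&\lesssim[U]+\|U\|,\\
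\|\cP f\|&\lesssim\|f\|,&\qquad[\cP f]&\lesssim[f]+L\|f\| .
\end{aligned}
\end{equation}

\begin{lemma}\label{LS}
There is a splitting $\cP\cT=\cA+\cD$ into linear operators, bounded for $\|\cdot\|$, such that $\cB=(I-\cA)^{-1}$ exists and
\[
\|\cB U\|\lesssim\|U\|,\qquad[\cB U]\lesssim[U]+L\|U\|,\qquad[\cD\cP f]\lesssim L\|f\| .
\]
The last bound holds for every measurable $f$ with $\|f\|<\infty$.
\end{lemma}

\begin{proof}
Let $0<\e<1$ and $\psi(s)=\min\{1,(2-s/\e)_+\}$. Let $K_\e$ be the operator with kernel $\mathbf k_\e=(1-\psi(|v-u|))\,\mathbf k$. Define
\begin{align*}
\cD U&=\big(\cR(\cT-\cT_\psi)U,\ K_\e(\cT-\cT_\psi)U\big),\\
\cA U&=(\tilde g,\tilde S)=\big(\cR\cT_\psi U,\ K_\e\cT_\psi U+(K-K_\e)\cT U\big).
\end{align*}
Both operators are bounded for $\|\cdot\|$, and their sum is $\cP\cT$.

\textbf{Step 1: short flights.} By the definition of $\cT_\psi$, \eqref{dT} and \eqref{A2},
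\begin{align*}
w_\vartheta|\cT_\psi U|&\le\mathbf 1_{\{\tb\le2\e\}}\|g\|+2\e\|S\|,\\
a|\nabla_x\cT_\psi U|&\lesssim\mathbf 1_{\{\tb\le2\e\}}[g]_\p+\sqrt\e\,[S]_\Omega+\e^{-1}\|U\| .
\end{align*}
When $\cR$ is applied, the indicator contributes a factor $\e$, by \eqref{A3}. The operator $K-K_\e$ also contributes a factor $\e$, by \eqref{kint}. With constants independent of $\e$, we thus have
\begin{align*}
\|\tilde g\|&\lesssim\e\|U\|,&[\tilde g]_\p&\lesssim\sqrt\e\,[U]+\e^{-1}L\|U\|,\\
\|\tilde S\|&\lesssim\|g\|+\e\|S\|,&[\tilde S]_\Omega&\lesssim[g]_\p+\sqrt\e\,[S]_\Omega+\e^{-1}\|U\| .
\end{align*}
Applying these bounds twice gives
\[
\|\cA^2U\|\le C\e\|U\|,\qquad [\cA^2U]\le C\sqrt\e\,[U]+C\e^{-1}L\|U\| .
\]
Fix $\e$ with $C\sqrt\e\le\frac12$; from now on constants may depend on it. By induction, $\|\cA^{2j}U\|\le2^{-j}\|U\|$ and $[\cA^{2j}U]\le2^{-j}([U]+CjL\|U\|)$. Hence $\cB=\sum_{j\ge0}\cA^j$ has the stated bounds.

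\textbf{Step 2: long flights.} Let $U=(g,S)=\cP f$. By \eqref{R0} and Lemma \ref{LK},
\begin{equation}\label{vreg}
|g|+|\nabla_vg|+|S|+|\nabla_vS|\lesssim\jv w_\vartheta^{-1}\|f\| .
\end{equation}
For $x\in\bar\Omega$ and a function $\kappa(u)$, put
\[
J_\kappa(x)=\int\kappa(u)\,(\cT-\cT_\psi)U(x,u)\,\dd u .
\]
In the bulk term, substitute $y=x-su$, so that $\dd u=s^{-3}\dd y$. In the boundary term, substitute $(s,y)=(\tb,\xb)$, so that $\dd u=s^{-3}|n(y)\cdot u|\,\dd\Sigma_y\,\dd s$, where $\dd\Sigma$ is surface measure. By convexity, $y$ ranges over all of $\Omega$, respectively almost all of $\p\Omega$, whatever $x$ is. Thus
\begin{multline*}
J_\kappa(x)=\int_\e^\infty\frac{1-\psi(s)}{s^3}\Big\{\int_\Omega\kappa(u)e^{-\nu_0(u)s}S(y,u)\Big|_{u=\frac{x-y}s}\dd y\\
+\int_{\p\Omega}\kappa(u)e^{-\nu_0(u)s}|n(y)\cdot u|\,g(y,u)\Big|_{u=\frac{x-y}s}\dd\Sigma_y\Big\}\,\dd s .
\end{multline*}
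Here $x$ enters only through $u$. Note that $|\nabla_ue^{-\nu_0s}|\lesssim se^{-cs}\lesssim1$. So \eqref{vreg} bounds both integrands and their Lipschitz constants in $u$, uniformly in $(s,y)$. This gives, on $\bar\Omega$,
\begin{equation}\label{J}
|J_\kappa|\lesssim\|f\|\sup_u\frac{|\kappa|}{\ju},\qquad
\Lip J_\kappa\lesssim\|f\|\sup_u\frac{|\kappa|+|\nabla\kappa|}{\ju}.
\end{equation}

For the interior component of $\cD U$, take $\kappa=\mathbf k_\e(v,\cdot)$. By Lemma \ref{LK}, $|\kappa|+|\nabla\kappa|\lesssim\jv e^{-\varrho|v-u|^2}\lesssim\ju$. So this component is Lipschitz in $x$ with constant $\lesssim\|f\|$.

The boundary component is $J_{\kappa_x}(x)$, where $\kappa_x(u)=\mathbf r(T_w(x),n(x),v,u)(n(x)\cdot u)_+$. By \eqref{rbound},
\[
|\kappa_x|+|\nabla\kappa_x|\lesssim e^{-c|v|^2},\qquad |\kappa_x-\kappa_{x'}|\lesssim Le^{-c|v|^2}|x-x'| .
\]
The two bounds in \eqref{J} show that this component is Lipschitz in $x$ with constant $\lesssim Le^{-c|v|^2}\|f\|$. Hence $[\cD\cP f]\lesssim L\|f\|$.
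\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $M_s=\|f_s\|\lesssim\delta_0$ and $\cN(f)=\cT(r_s,\Gamma(f,f))$. Equation \eqref{steady} says that $f_s=\cT\cP f_s+\cN(f_s)$. Applying $\cP$ gives
\[
(I-\cA)\cP f_s=\cD\cP f_s+\cP\cN(f_s).
\]
Therefore $f_s$ is a fixed point of
\[
\Psi f=\cT\cB\cD\cP f_s+(I+\cT\cB\cP)\,\cN(f).
\]
The first term does not depend on $f$. By Lemma \ref{LS} and \eqref{TP}, its seminorm $[\,\cdot\,]$ is $\lesssim LM_s$, although $f_s$ is so far only known to be bounded.

Let $\|f\|,\|f'\|\le2M_s$. Lemma \ref{LG} gives
\begin{align*}
w_\vartheta|\Gamma(f,f)-\Gamma(f',f')|&\lesssim\jv M_s\|f-f'\|,\\
|\nabla_x\Gamma(f,f)|&\lesssim M_s[f]\big(|\xi|^{-1/2}+\jv a^{-1}\big).
\end{align*}
We use $\int_0^\infty\jv e^{-\nu_0s}\dd s\lesssim1$, the bound \eqref{dT}, and the invariance of $a$ along characteristics. They give
\begin{gather*}
\|\cN(f)-\cN(f')\|\lesssim M_s\|f-f'\|,\qquad\|\cN(f)\|\lesssim\|r_s\|+M_s^2,\\
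[\cN(f)]\lesssim[r_s]_\p+\|r_s\|+M_s^2+M_s[f].
\end{gather*}
By \eqref{TP} and Lemma \ref{LS}, it follows that
\[
\|\Psi f-\Psi f'\|\le CM_s\|f-f'\|,\qquad
[\Psi f]\le CM_s[f]+CL(M_s+\|r_s\|)+C[r_s]_\p .
\]
The constant $C$ does not depend on $L$. Choose $\delta_0$ so small that $CM_s\le\frac12$.

Let $f^0=0$ and $f^{j+1}=\Psi f^j$. By induction, $\|f^j-f_s\|\le2^{-j}M_s$, so $\|f^j\|\le2M_s$, and
\[
[f^j]\le2CL(M_s+\|r_s\|)+2C[r_s]_\p\lesssim M_s+\|T_w-T_0\|_{W^{1,\infty}} .
\]
The last step uses \eqref{rs}, $L=1+\Lip T_w$ and $M_s+\|r_s\|\lesssim1$. The bound passes to the uniform limit $f_s$. Since $a\sim\alpha$, this is \eqref{main2}.
\end{proof}

\end{document}
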